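\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\sph}{\mathbb S}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\wPi}{\widetilde\Pi}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal annuli with prescribed flux and center]{Minimal annuli in $\HH^2\times\RR$ with prescribed flux and center: a short proof}
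\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferrer, Mart\'in, Mazzeo and Rodr\'iguez showed that any two horizontal curves at infinity in $\HH^2\times\RR$ bound an Alexandrov-embedded minimal annulus after one of them is translated and tilted, and that the vertical flux and the center of the neck can be chosen freely. We give a short proof of this theorem, including the properness and the degree of the boundary map. The main new step is a curvature estimate which depends only on the vertical flux. It yields compactness for immersed annuli directly, without any classification of degenerate limits.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotic Plateau problem in $\HH^2\times\RR$ for two horizontal curves, that is, two graphs $t=\gamma^\pm(\theta)$ over the circle at infinity. We identify $\HH^2$ with the unit disk $\DD$, with coordinate $z=re^{i\theta}$ and metric $\rho^{-2}|dz|^2$, where $\rho=(1-r^2)/2$. We fix $0<\alpha<1$.

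The problem for one curve was solved by Nelli and Rosenberg \cite{NR}: every continuous function on $\sph^1$ is the boundary value of a unique entire minimal graph. For two curves the model solutions are the catenoids. Ferrer, Mart\'in, Mazzeo and Rodr\'iguez \cite{FMMR} discovered that even a small perturbation of the boundary of a catenoid may fail to bound a minimal annulus. They also found the correct formulation. The top curve must be allowed to move by an element of
\[
\calT=\operatorname{span}\{1,\cos\theta,\sin\theta\},
\]
and in exchange one can prescribe the flux and the position of the neck. Our aim is to prove this result, \cite[Theorems 1.2 and 9.1]{FMMR}, by a shorter route.

Let $\fM$ be the set of properly immersed minimal annuli $A$, up to reparametrization, with the following ends. Outside a compact subset, $A$ consists of two graphs $t=u^\pm(z)$ over $\{r_0<r<1\}$; the functions $u^\pm$ extend continuously to $r=1$ with boundary values $\gamma^\pm\in\calC^{2,\alpha}(\sph^1)$; and the unit normal $\nu$ points up on the graph of $u^+$ and down on that of $u^-$. Let $v^\pm$ be the entire minimal graphs with boundary values $\gamma^\pm$, and set
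\[
m^+=(u^+_r-v^+_r)|_{r=1},\qquad m^-=(v^-_r-u^-_r)|_{r=1}.
\]
We shall see that $m^+$ and $m^-$ never vanish and have the same integral. Exchanging the ends reverses their sign, so we label the ends so that $m^\pm>0$. The {\bf flux} and the {\bf center} of $A$ are
\[
F(A)=\int_{\sph^1}m^-\,d\theta>0,\qquad \mathbf C(A)=\frac1{F(A)}\int_{\sph^1}e^{i\theta}m^-\,d\theta\in\DD .
\]
We call $A$ {\bf Alexandrov-embedded} if its immersion extends to a proper local diffeomorphism $\Omega\to\HH^2\times\RR$, where $\Omega$ is a $3$-manifold with $\del\Omega=A$ and $\nu$ points into $\Omega$. These annuli form a subset $\fA^*\subset\fM$.

\begin{theorem}\label{th:exist}
Let $\gamma^\pm\in\calC^{2,\alpha}(\sph^1)$, $F_0>0$ and $c_0\in\DD$. For some $a\in\calT$, the pair $(\gamma^++a,\gamma^-)$ bounds a properly Alexandrov-embedded minimal annulus with embedded ends, flux $F_0$ and center $c_0$.
\end{theorem}

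This is the surjectivity on $\fA^*\times\calT$ of the extended boundary map
\begin{gather*}
\wPi:\fM\times\calT\longrightarrow\calC^{2,\alpha}(\sph^1)^2\times(0,\infty)\times\DD,\\
\wPi(A,a)=\big(\gamma^-,\ \gamma^++a,\ F(A),\ \mathbf C(A)\big),
\end{gather*}
and so it follows from a more precise statement.

\begin{theorem}\label{th:degree}
The space $\fM$ is a Banach manifold and $\fA^*$ is a union of its components. Both $\wPi$ and its restriction to $\fA^*\times\calT$ are proper Fredholm maps of index $0$ and degree $1$.
\end{theorem}

\begin{remark}
In \cite{FMMR} the flux is recorded as $F^{-1}-F\in\RR$, and $m^->0$ is a hypothesis. The map $\wPi$ only makes sense for graphical ends, so we have put these into the definition; that embedded horizontal ends are always graphical is a separate result \cite[\S3]{FMMR}, which we do not use. The side on which $\Omega$ lies is not specified there. We have chosen the side which contains the axis of a catenoid, since it persists when the boundary curves cross. We do not revisit the further results of \cite{FMMR} on symmetric and admissible curves.
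\end{remark}

The map $\wPi$ and the plan of computing its degree at a catenoid come from \cite{FMMR}. The difficulty lies in properness. There it is proved by dividing diverging sequences into three types and identifying their limits. That argument uses White's area blow-up theorems, Alexandrov reflection, a nonexistence theorem based on area-minimizing disks, and the asymptotics of ends of finite total curvature. We replace all of this by three estimates.
\begin{enumerate}[i)]
\item A lower bound for $F$ bounds the curvature, whatever the boundary curves are (Theorem \ref{th:curv}).
\item An upper bound for $F$ then produces a short curve around the neck, and the center keeps this curve in a compact set (Lemma \ref{lem:neck}).
\item An end which stays near a vertical plane has small flux (Lemma \ref{lem:plane}). This bounds the translation and the tilt.
\end{enumerate}
None of them requires any form of embeddedness.

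Several tools are borrowed. Lemma \ref{lem:flux} and Proposition \ref{prop:V} are versions of results in \cite[\S\S3--4]{FMMR}, and we prove them again. Counting tangencies with a minimal foliation goes back to Rad\'o; see \cite{HMW}, and see \cite{CHN} for its combination with a blow-up argument to bound the curvature of annuli. Formula \eqref{eq:cauchy} is Cauchy's perimeter formula in $\HH^2$, cf.\ \cite{Sa}, for a curve which may have cusps. The comparison field in Lemma \ref{lem:neck} is used as in \cite{CK}, and the manifold structure follows White \cite{W}.

Sections \ref{sec:graphs} and \ref{sec:flux} contain preliminaries on graphs and fluxes, and \S\ref{sec:vertical} proves the curvature estimate. We treat the local theory of $\wPi$ in \S\ref{sec:manifold} and its properness in \S\ref{sec:compact}. The theorems are deduced in \S\ref{sec:plateau}.

\section{Minimal graphs and catenoids}\label{sec:graphs}

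In this section we gather the standard facts needed later. The symbols $D$, $\dv$ and $\cdot$ are Euclidean. On a minimal surface, $\nabla$ and $\Delta$ are intrinsic, $S$ is the shape operator, and $\nu_3=\langle\nu,\del_t\rangle$. The Gauss curvature is $K=-\nu_3^2-\frac12|S|^2$.

\subsection{Minimal graphs}
Put $W_u=\sqrt{1+\rho^2|Du|^2}$ and $X_u=Du/W_u$. The graph of $u$ is minimal if and only if $\dv X_u=0$, or equivalently
\begin{equation}\label{eq:mse}
(W_u^2\delta_{ij}-\rho^2u_iu_j)\,u_{ij}+\rho\,|Du|^2\,z\cdot Du=0 .
\end{equation}
We need a uniform version of the boundary regularity observed in \cite{KM}.

\begin{lemma}\label{lem:reg}
Let $u$ be continuous on $\{r_0\le r\le1\}$ and solve \eqref{eq:mse} in the interior, with $u|_{r=1}=\gamma\in\calC^{2,\alpha}$. For $r_1>r_0$, the norm of $u$ in $\calC^{2,\alpha}(\{r_1\le r\le1\})$ is bounded in terms of $r_0$, $r_1$, $\sup|u|$ and $\|\gamma\|_{2,\alpha}$.
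\end{lemma}

\begin{proof}
Extend $\gamma$ to a $\calC^{2,\alpha}$ function on $\overline\DD$ which vanishes near $0$. For $k$ large, $b=\gamma+k\rho$ satisfies $D^2b\le0$ and $z\cdot Db\le0$, so it is a supersolution. Likewise $\gamma-k\rho$ is a subsolution. Enlarging $k$ to control $u$ on $r=r_0$, we get $|u-\gamma|\le k\rho$. Thus $u$ oscillates by $O(\rho)$ on hyperbolic disks of fixed radius. The interior gradient estimate \cite{Sp} and linear interior estimates give $|Du|+\rho|D^2u|\le C$. It follows that the coefficients of $u_{ij}$ and the last term in \eqref{eq:mse} are Lipschitz, and boundary Schauder theory \cite[Chapter 6]{GT} applies.
\end{proof}

In particular, the entire graph $v$ with boundary value $\gamma$ is bounded in $\calC^{2,\alpha}(\overline\DD)$ in terms of $\|\gamma\|_{2,\alpha}$. The linearization of \eqref{eq:mse} has no zeroth order term, so $v$ depends smoothly on $\gamma$. The difference of two solutions also satisfies a linear elliptic equation with no zeroth order term. For such equations we have the following classical result.

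\begin{lemma}[\cite{BN,HW}]\label{lem:index}
Let $w\in\calC^{1,1}$ be a nonconstant solution of a uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i=0$ with bounded coefficients on a connected plane domain. Then the critical points of $w$ are isolated and have negative index. If the coefficients are smooth, a critical point of index $-1$ is nondegenerate.
\end{lemma}

\subsection{Comparison surfaces}
Let $\phi$ be the hyperbolic cosine of the distance to a point of $\HH^2$, or the hyperbolic sine of the signed distance to a geodesic. Its Hessian is $\phi$ times the hyperbolic metric. Hence, on any minimal surface,
\begin{equation}\label{eq:phi}
\Delta t=0,\qquad \Delta\phi=(1+\nu_3^2)\,\phi .
\end{equation}
If $H\subset\HH^2$ is a half-plane and $d_H$ is the distance to $\del H$, then $\log\coth(d_H/2)$ solves \eqref{eq:mse} on $H$; see \cite{ST}.

The catenoid with axis $\{z_0\}\times\RR$ and neck radius $b>0$ is given by
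\[
t-t_0=\pm\int_b^{\dist(z,z_0)}\frac{\sinh b\;ds}{\sqrt{\sinh^2s-\sinh^2b}}\,.
\]
It belongs to $\fA^*$ and has flux $2\pi\sinh b$. By conformal invariance, $m^-d\theta/F$ is the harmonic measure of $z_0$, so the center is $z_0$. Nelli, Sa Earp and Toubiana \cite[Theorem 2.1]{NST} proved that a complete connected immersed minimal surface with two ends, each a vertical graph asymptotic to a horizontal circle, is a catenoid.

\section{Fluxes}\label{sec:flux}

We next record the conservation laws which come from the Killing fields of $\HH^2\times\RR$.

\begin{lemma}\label{lem:flux}
Let $A\in\fM$, and let $\sigma\subset A$ be an essential simple closed curve. Then $\int m^+d\theta=\int m^-d\theta=\pm\int_\sigma *dt$, and
\begin{equation}\label{eq:balance}
\int_{\sph^1}\xi\,(\gamma^+)'\,m^+\,d\theta=\int_{\sph^1}\xi\,(\gamma^-)'\,m^-\,d\theta\qquad\text{for all }\xi\in\calT .
\end{equation}
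\end{lemma}

\begin{proof}
The flux of a Killing field across a closed curve depends only on its homology class. So the outward fluxes through the two ends of $A$ add up to zero, and each of the entire graphs $v^\pm$ has zero flux. It remains to compute the flux of a graph $u$ across the circle $|z|=r$.

For $\del_t$ it is $\int X_u\cdot z\,d\theta$, which tends to $\int u_r\,d\theta$ as $r\to1$. Each $\xi\in\calT$ determines a Killing field $Z$ of $\HH^2$, smooth on $\overline\DD$ and equal to $\xi\del_\theta$ on $\sph^1$. Its flux is
\[
\int\big(\rho^{-2}(W_u-1)Z-(Z\cdot Du)X_u\big)\cdot z\,d\theta ,
\]
where we have inserted the term $-\rho^{-2}Z$, which is divergence free on $\DD$. As $r\to1$, the factor $\rho^{-2}(W_u-1)$ stays bounded and $Z\cdot z\to0$. The limit is therefore $-\int\xi\,u_\theta u_r\,d\theta$.
\end{proof}

\section{Vertical tangent planes}\label{sec:vertical}

In this section we study the set $V=\{\nu_3=0\}$ of an annulus $A\in\fM$. We use the Klein coordinate $x=2z/(1+|z|^2)$, in which geodesics are straight. Let $g=(g',g_3):A\to\sph^2$ be the Euclidean unit normal of $A$ in the coordinates $(x,t)$, on the same side as $\nu$. Then $V$ is the preimage of the equator.

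\subsection{Two index counts}

\begin{proposition}\label{prop:V}
The set $V$ is a smooth essential simple closed curve. The map $g$ sends a neighborhood of $V$ diffeomorphically onto a neighborhood of the equator, reversing orientation.
\end{proposition}

\begin{proof}
Truncate $A$ along two circles $|z|=r_1$ in its graphical ends, and fix a horizontal unit vector $e$. The function $x\cdot e$ is a quotient $\phi_1/\phi_0$ of two solutions of \eqref{eq:phi}, with $\phi_0>0$. So it satisfies an equation with no zeroth order term, and Lemma \ref{lem:index} applies. Near each boundary circle it is pulled back from a function with no critical points on the disk $|z|\le r_1$. By the Poincar\'e--Hopf theorem, the indices of its critical points add up to $\chi(A)-2=-2$.

These critical points are the points where $g=\pm e$. Writing $A$ as a graph over its tangent plane shows that the index is the local degree of $g$. Since $g$ maps the boundary circles away from the equator, the degree of $g$ is the same over all points of the equator, and hence equals $-1$. All local degrees are negative. So each $e$ has exactly one preimage, and there the critical point is nondegenerate, which means that $\det dg<0$.

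Thus $V$ is a smooth circle. It separates the two ends because $\nu_3$ has opposite signs on them.
\end{proof}

Write $A\setminus V=A^+\sqcup A^-$, where $\pm\nu_3>0$ on $A^\pm$. The projection to $\HH^2$ is a local diffeomorphism on $A^\pm$, though it need not be injective. Let $\overline{A^\pm}$ be the compact annulus obtained by adding $V$ and the circle at infinity.

\begin{proposition}\label{prop:nocrit}
The function $w=t-v^-$ has no critical points on $\overline{A^-}$. The same holds for $t-v^+$ on $\overline{A^+}$.
\end{proposition}

\begin{proof}
There are no critical points on or near $V$, since $\del_t$ is tangent to $A$ along $V$ and $\del_tw=1$. Let $V'\subset A^-$ be the curve near $V$ on which $|g_3|$ equals a small constant. Orient it parallel to the counterclockwise circle at infinity.

In the local coordinate $x$ on $A^-$ we have $Dt=-g'/g_3$. By Proposition \ref{prop:V}, this maps the strip between $V'$ and $V$ diffeomorphically onto the exterior of a large disk, reversing orientation. The strip lies to the left of $V'$, so $Dt$ turns once counterclockwise along $V'$. So does $Dw$, because $Dv^-$ is bounded near $V$. So does the tangent vector of $x(V')$, because $V'$ is isotopic in $A^-$ to a circle $|x|=\mathrm{const}$ and $x$ is an immersion. Hence $Dw$ has rotation number zero relative to the tangent of $V'$.

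Now double the annulus between $V'$ and the circle at infinity across that circle, using the inversion $z\mapsto1/\bar z$. Since $w$ vanishes on the circle, its odd extension is $\calC^{1,1}$, and locally it solves an equation as in Lemma \ref{lem:index}. By the Poincar\'e--Hopf theorem, the indices of its critical points add up to zero. They are all negative, so there are none. The proof for $A^+$ is the same.
\end{proof}

\begin{corollary}\label{cor:sign}
The ends can be labelled in exactly one way so that $m^+>0$ and $m^->0$. With this labelling, $\gamma^+>\gamma^-$ somewhere.
\end{corollary}

\begin{proof}
The functions $m^\pm$ have no zeros by Proposition \ref{prop:nocrit}, and they have the same integral by Lemma \ref{lem:flux}. If $\gamma^+\le\gamma^-$, the maximum principle gives $t\le v^-$ on $A$. This contradicts $m^->0$.
\end{proof}

\subsection{The curvature estimate}
Let $p(\theta)$ be the point of $V$ where $g=(e^{i\theta},0)$, and put $k(\theta)=x(p(\theta))\cdot e^{i\theta}$. This is the support function of the projection of $V$.

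\begin{proposition}\label{prop:cauchy}
We have $k^2+k'^2<1$, and
\begin{equation}\label{eq:cauchy}
F(A)=\left|\int_0^{2\pi}\frac{k}{\sqrt{1-k^2}}\,d\theta\right| .
\end{equation}
\end{proposition}

\begin{proof}
Along $V$ we have $x'\cdot e^{i\theta}=0$. Hence $x=(k+ik')e^{i\theta}$ and $x'=(k+k'')ie^{i\theta}$, and the first assertion says that $|x|<1$. In the Klein metric
\[
\frac{|dx|^2}{1-|x|^2}+\frac{(x\cdot dx)^2}{(1-|x|^2)^2}
\]
the vector $ie^{i\theta}$ has length $\sqrt{1-k^2}/(1-k^2-k'^2)$. The tangent plane at $p(\theta)$ is spanned by the orthogonal vectors $\del_t$ and $ie^{i\theta}$. So along $V$, with a fixed sign,
\[
\pm*dt=\frac{(k+k'')\sqrt{1-k^2}}{1-k^2-k'^2}\,d\theta
=\frac{k\,d\theta}{\sqrt{1-k^2}}+d\left(\artanh\frac{k'}{\sqrt{1-k^2}}\right).
\]
Now integrate and use Lemma \ref{lem:flux}.
\end{proof}

\begin{theorem}\label{th:curv}
For every $F_0>0$ there is a constant $\Lambda$ such that $|S|\le\Lambda$ on every $A\in\fM$ with $F(A)\ge F_0$.
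\end{theorem}

\begin{proof}
By Lemma \ref{lem:reg}, $|S|$ tends to zero on the ends, so it attains its maximum. Suppose that $F(A_n)\ge F_0$ and $\lambda_n=\max_{A_n}|S|\to\infty$. Isometries preserve $\fM$ and $F$, so we may assume that the maximum is attained at $(x,t)=(0,0)$. Dilate these coordinates by $\lambda_n$. A subsequence of the pointed immersions converges smoothly to a complete nonflat minimal surface in $\RR^3$.

By Fujimoto's theorem \cite{Fu}, the Gauss map of such a surface omits at most four points. It is a nonconstant meromorphic function, so each value that it takes is also taken by $g_n$, for large $n$, at a point within distance $O(\lambda_n^{-1})$ of the origin. Hence $k_n(\theta)\to0$ for all but at most four values of $\theta$. Since $|k_n'|<1$, the convergence is uniform. Then \eqref{eq:cauchy} gives $F(A_n)\to0$, a contradiction.
\end{proof}

\section{The manifold of annuli and the extended boundary map}\label{sec:manifold}

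This section contains the local theory. Given $A\in\fM$, let $\iota:\overline A\to\overline\DD\times\RR$ be its immersion, extended to the two circles at infinity. Choose a smooth vector field $\mathbf n$ along $A$ with $\langle\mathbf n,\nu\rangle>0$ and $\mathbf n=\pm\del_t$ on the ends. For small $\varphi\in\calC^{2,\alpha}(\overline A)$, let $A_\varphi$ be the surface $\iota+\varphi\mathbf n$, the sum being taken in the coordinates $(z,t)$. These families define the topology of $\fM$. Convergence means smooth convergence of immersions on compact sets, together with $\calC^{2,\alpha}$ convergence of $u^\pm$ up to $r=1$.

\begin{proposition}\label{prop:fredholm}
The space $\fM$ is a Banach manifold, and $\wPi$ is a smooth oriented Fredholm map of index $0$.
\end{proposition}

\begin{proof}
Fix a smooth area form on $\overline A$ which is the Euclidean one in $z$ on the ends. Let $\calH(\varphi)\in\calC^{0,\alpha}(\overline A)$ be the first variation of area of $A_\varphi$, relative to this form. On the ends it is $\mp\dv X_{u^\pm\pm\varphi}$. Thus $\calH$ is a smooth map, and its derivative $\calL$ at $0$ is symmetric and uniformly elliptic up to the boundary. The operator $\varphi\mapsto(\calL\varphi,\varphi|_{\del\overline A})$ is therefore Fredholm of index $0$.

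We check that $\calL$ is surjective when no boundary condition is imposed. Otherwise, by the Fredholm alternative, some $\psi\ne0$ with $\calL\psi=0$ and zero boundary values is orthogonal to the range of $\calL$. Green's formula gives $\psi_r=0$ on the boundary. On the ends $\calL$ has no zeroth order term, so Lemma \ref{lem:index}, applied to the odd extension of $\psi$, shows that $\psi$ vanishes there. Then $\psi\equiv0$ by unique continuation, a contradiction.

By the implicit function theorem, $\calH^{-1}(0)$ is a Banach manifold near $0$, and on it the boundary map $\Pi(A)=(\gamma^-,\gamma^+)$ is Fredholm of index $0$. These charts are smoothly compatible: on the ends they differ by translations, and in the interior solutions depend smoothly on parameters in every $\calC^k$ norm.

The Dirichlet problem for $\calL+\lambda$ is invertible for all large $\lambda$. As in \cite{W}, this orients $\Pi$, the sign at a regular point being $(-1)^{\operatorname{index}(A)}$. Finally, $F$ and $\mathbf C$ are smooth, and $D\wPi$ is a finite rank perturbation of $D\Pi\oplus\mathrm{id}_{\RR^3}$. So $\wPi$ is also an oriented Fredholm map of index $0$.
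\end{proof}

\begin{proposition}\label{prop:catenoid}
For $F_0>0$, the point $(0,0,F_0,0)$ is a regular value of $\wPi$. It has exactly one preimage $(A,a)$, and $A$ is a catenoid.
\end{proposition}

\begin{proof}
If $\wPi(A,a)=(0,0,F_0,0)$, then $\gamma^-=0$ and $\gamma^+=-a$. Taking $\xi=a'$ in \eqref{eq:balance} gives $\int(a')^2m^+\,d\theta=0$, so $a$ is constant. By \cite{NST}, $A$ is a catenoid. Its flux, center and bottom circle determine it, and hence determine $a$.

Take $\mathbf n$ invariant under the rotations and vertical reflections of $A$, and let $(\varphi,\dot a)$ lie in the kernel of $D\wPi$. Then $\calL\varphi=0$. On the top circle $\varphi=-\dot a\in\calT$. On the bottom circle $\varphi=0$ and $\varphi_r\perp\calT$. The $j$th Fourier coefficient of $\varphi$ solves a regular Sturm--Liouville equation
\[
-(\beta_0f')'+(\beta_1+j^2\beta_2)f=0,\qquad \beta_0,\beta_2>0,
\]
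on a closed interval. For $|j|\le1$ it has zero Cauchy data at the bottom, so it vanishes. For $|j|\ge2$ it is zero at both endpoints. Horizontal translations give a solution for $j=1$ with no interior zero, so by Sturm comparison these coefficients vanish too. Hence $\varphi=0$ and $\dot a=0$. Since the index is $0$, $D\wPi$ is invertible.
\end{proof}

\begin{proposition}\label{prop:alex}
The set $\fA^*$ is open and closed in $\fM$.
\end{proposition}

\begin{proof}
Fix $A\in\fM$. The map $\Phi(p,s)=\iota(p)+s\,\mathbf n(p)$ is a local diffeomorphism near $\overline A\times\{0\}$. We claim that there is $\delta>0$ with the following property: if $\|\varphi\|_{2,\alpha}<\delta$ and $A_\varphi=\del\Omega$ lies in $\fA^*$, then $\Phi$ lifts to an embedding of $\{\varphi\le s\le\delta\}$ into $\Omega$. Granting this, we may replace that collar by $\{\tilde\varphi\le s\le\delta\}$ for any $\|\tilde\varphi\|_{2,\alpha}<\delta$. So either all annuli near $A$ lie in $\fA^*$ or none does, as required.

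Suppose the claim fails for $\delta_j\to0$ and $A_{\varphi_j}=\del\Omega_j$. Lift the segments $s\mapsto\Phi(p,s)$ to $\Omega_j$, starting from the boundary. Either one lift returns to the boundary or two lifts meet. In both cases we obtain points $p_j,q_j\in\del\Omega_j$ which are joined in $\Omega_j$ by paths whose Euclidean lengths tend to zero. Since $\Phi$ is locally injective, they subconverge to distinct points $p,q\in\overline A$ with $\iota(p)=\iota(q)$.

Let $B$ be a small ball about $\iota(p)$ if $p\in A$, and let $B=\{r_1<r<1\}\times\RR$, with $r_1$ near $1$, otherwise. For large $j$, the part of $A_{\varphi_j}$ in $B$ consists of embedded sheets, each dividing $B$ in two, and $p_j,q_j$ lie on different sheets. Let $\Omega'$ be the component of the preimage of $B$ in $\Omega_j$ which contains the path. To each boundary sheet of $\Omega'$ attach the part of $B$ on the side opposite to $\nu$. The result is a connected covering space of $B$. It has degree one, because a sheet carries $\pi_1(B)$. So the sheets through $p_j$ and $q_j$ are disjoint, and each lies on the side of the other to which $\nu$ points.

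If $p\notin A$, this says that the top end of $A_{\varphi_j}$ lies below the bottom end, contrary to Corollary \ref{cor:sign}. If $p\in A$, the sheets of $A$ through $p$ and $q$ touch without crossing. By the maximum principle they coincide, with opposite normals. By analytic continuation and properness, every point of $A$ then lies on such a double sheet. Hence $u^+=u^-$, which again contradicts Corollary \ref{cor:sign}.
\end{proof}

\section{Compactness}\label{sec:compact}

We now come to the properness of $\wPi$. Two estimates are needed first.

\subsection{Locating the neck}

\begin{lemma}\label{lem:neck}
Let $A\in\fM$ satisfy $\|\gamma^-\|_{2,\alpha}\le M$ and $M^{-1}\le F(A)\le M$. Then $A^-$ contains an essential simple closed curve $\sigma^-$ of length at most $C(M)$. If also $|\mathbf C(A)|\le1-M^{-1}$, then $\sigma^-$ can be chosen in a compact subset of $\HH^2\times\RR$ which depends only on $M$.
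\end{lemma}

\begin{proof}
All constants below depend only on $M$. Put $w=t-v^-$. By Lemma \ref{lem:reg} and Theorem \ref{th:curv}, a constant $C_1$ bounds both the ambient gradient of $w$ and the Hessian of $w|_A$. The function $w$ vanishes on the bottom circle, increases inward, and has no critical points on $\overline{A^-}$. Push the bottom circle along a gradient flow of $w$ until it first meets $V$. This gives simple closed level curves $\sigma_s\subset\{w=s\}$ for $0<s\le s_0$. Let $U_s$ be the end of $A$ bounded by $\sigma_s$.

From a point $p\in U_{s_0}\cup\sigma_{s_0}$, follow the geodesic of $A$ in the direction $-\nabla w$ for a length $|\nabla w(p)|/C_1$. Along it $w$ decreases, so it stays in $U_{s_0}$, where $w>0$. The total decrease is at least $|\nabla w(p)|^2/2C_1$. This proves the first of the inequalities
\[
|\nabla w|^2\le2C_1w,\qquad 1=\del_tw\le|\nabla w|+C_1|\nu_3| ,
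\]
and the second follows by splitting $\del_t$ into tangential and normal parts. At a point of $\sigma_{s_0}\cap V$ they give $s_0\ge1/2C_1$. With $\epsilon=1/8C_1$, they also give $|\nu_3|\ge1/2C_1$ on $U_\epsilon$.

Thus $U_\epsilon$ is locally a graph $u$ of bounded slope, and its metric is uniformly equivalent to the pullback of the hyperbolic one. In the local coordinate $z$, the field $Y=X_u-X_{v^-}$ satisfies
\[
\dv Y=0,\qquad |Y|\le|Dw|,\qquad |Dw|^2\le C\,Y\cdot Dw .
\]
Its flux across each $\sigma_s$, in the direction of increasing $w$, is $F=F(A)$. By the coarea formula, the Euclidean integral of $Y\cdot Dw$ over $U_s$ is $Fs$. The Dirichlet integral is conformally invariant, so
\begin{equation}\label{eq:energy}
\int_{U_s}|\nabla w|^2\le Cs\qquad(0<s\le\epsilon).
\end{equation}

The gradient of a Busemann function on $\HH^2$ has length $1$ and hyperbolic divergence $1$. Pulling it back and integrating by parts, we get $\|f\|_{L^2}\le C\|\nabla f\|_{L^2}$ for every compactly supported $f$ on $U_\epsilon$. Take $f=\chi(w)$, where $\chi$ is the tent function of slope $1$ supported on $[s/2,s]$. By the coarea formula, the Cauchy--Schwarz inequality and \eqref{eq:energy},
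\[
\int\chi(s')\,\operatorname{length}(\sigma_{s'})\,ds'=\int_{U_s}\chi(w)|\nabla w|\le C\int_{U_s}|\nabla w|^2\le Cs .
\]
Since $\int\chi=s^2/16$, there is $s'\in(s/2,s)$ with $\operatorname{length}(\sigma_{s'})\le C/s$. The choice $s=\epsilon$ proves the first assertion. By Stokes' theorem, it also bounds the Euclidean area of the projection of $U_{\epsilon/2}$, counted with multiplicity.

Now let $s\le\epsilon/2$, with $s'$ as above, and apply the divergence theorem to $zY$ on $U_{s'}$. With Euclidean measures, and with $n$ the unit normal in the direction of increasing $w$,
\[
F\,\mathbf C(A)=\int_{\sigma_{s'}}z\,(Y\cdot n)-\int_{U_{s'}}Y .
\]
Since $Y\cdot n>0$, the first term is $F$ times a point of the Euclidean convex hull of $z(\sigma_{s'})$. The second has modulus at most $C\sqrt s$, by \eqref{eq:energy} and the area bound. Fix $s=s(M)$ so small that this convex hull must meet $\{|z|\le1-1/2M\}$. The curve $z(\sigma_{s'})$ lies in a hyperbolic disk of radius $C/s$, which is convex in the Euclidean sense and so also meets that set. Finally, $t=v^-+s'$ is bounded on $\sigma_{s'}$. So $\sigma^-=\sigma_{s'}$ has the required properties.
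\end{proof}

\subsection{Ends near a vertical plane}

\begin{lemma}\label{lem:plane}
Given $\Lambda,L,d>0$, there are $C,\delta,R_0>0$ with the following property. Let $A\in\fM$ have $|S|\le\Lambda$. Let $\sigma\subset A$ be an essential simple closed curve of length at most $L$, let $E$ be a component of $A\setminus\sigma$, and let $\tau$ be the intrinsic distance from a point $p_0\in\sigma$. If $R\ge R_0$ and $E\cap\{\tau\le3R\}$ lies within distance $d$ of a vertical plane, then
\[
F(A)\le CR^2e^{-\delta R}.
\]
\end{lemma}

\begin{proof}
Use Fermi coordinates in which the metric is $dy^2+\cosh^2y\,ds^2+dt^2$ and the plane is $y=0$. Put $\phi=\sinh y$.

Since $K\ge-1-\Lambda^2$, Laplacian comparison gives $\delta>0$ such that every function $\psi=\cosh(\delta\dist_A(p,\cdot))$ satisfies $\Delta\psi\le\psi$ in the barrier sense. If $p\in E$ and $L<\tau(p)\le3R/2$, the intrinsic ball about $p$ of radius $\tau(p)-L$ lies in $E\cap\{\tau\le3R\}$. Comparing $\pm\phi$ with a multiple of $\psi$ on this ball, and using \eqref{eq:phi}, we get $|\phi(p)|\le Ce^{-\delta\tau(p)}$. Schauder estimates give the same decay for $\nabla\phi$ and $\nabla^2\phi$. Now $\nabla\phi$ is the tangential part of $\cosh y\,\del_y$, and $\nabla^2\phi=\pm\cosh y\,\langle\del_y,\nu\rangle S+O(|\phi|)$. Hence on $E\cap\{\tau\le R+1\}$,
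\[
|y|+|\nu\mp\del_y|+|S|+|K|\le Ce^{-\delta\tau}.
\]

A minimizing geodesic from $p_0$ to a point of $E$ stays in $E$ once $\tau>L$. Along it, the area density $J$ of polar coordinates satisfies $J''=|K|J$, and $\int\tau|K|\,d\tau\le C$. Therefore $J\le C\tau$, and $E\cap\{\tau\le R+1\}$ has area at most $CR^2$.

On the shell $E\cap\{R<\tau<R+1\}$ we have $*dt=\varepsilon\,ds+O(e^{-\delta R})$, where $\varepsilon=\pm1$ is locally constant. Let $\zeta$ be a function of $\tau$ which decreases from $1$ to $0$ strictly inside this shell, with $|d\zeta|\le2$. By Stokes' theorem,
\[
F(A)=\Big|\int_Ed\zeta\wedge*dt\Big|,\qquad \int_Ed\zeta\wedge\varepsilon\,ds=0 .
\]
The estimate follows by subtracting the two integrals.
\end{proof}

\subsection{Properness}

\begin{theorem}\label{th:proper}
If $\wPi(A_n,a_n)$ converges in $\calC^{2,\alpha}(\sph^1)^2\times(0,\infty)\times\DD$, then $(A_n,a_n)$ has a subsequence which converges in $\fM\times\calT$.
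\end{theorem}

\begin{proof}
We pass to subsequences freely. By Theorem \ref{th:curv} the $A_n$ have uniformly bounded curvature. By Lemma \ref{lem:neck} they contain curves $\sigma_n^-$ of bounded length which lie in a fixed compact set. Let $E_n$ be the component of $A_n\setminus\sigma_n^-$ containing the top end, and let $\tau_n$ be the intrinsic distance from a point of $\sigma_n^-$.

\smallskip
\noindent{\it Step 1: the sequence $a_n$ is bounded.} If not, we may assume that $\|a_n\|\to\infty$ and that $a_n/\|a_n\|$ converges to a nonzero element of $\calT$. This has at most two zeros. Choose a geodesic $\eta$ whose endpoints include them. Since $\gamma_n^++a_n$ converges, on each closed arc avoiding the endpoints of $\eta$ the functions $\gamma_n^+$ tend uniformly to $+\infty$ or to $-\infty$. Choose $d$ greater than the distance from $\eta\times\RR$ to every point of every $\sigma_n^-$.

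Fix $R$. We claim that $E_n\cap\{\tau_n\le3R\}$ lies within distance $d+1$ of $\eta\times\RR$ for large $n$. These sets lie in a fixed compact set, so otherwise they contain points $q_n$ converging to a point $q$ at distance at least $d+1$ from the plane. Take the geodesic ray which leaves $\eta$ orthogonally and passes through $z(q)$, and let $H$ be the half-plane cut off by the perpendicular to this ray at distance $d$ from $\eta$. Then $z(q)$ is interior to $H$, the curves $z(\sigma_n^-)$ miss $\overline H$, and the closed ideal arc $I$ of $H$ avoids the endpoints of $\eta$.

Say $\gamma_n^+\to+\infty$ on $I$; the other case is symmetric. The function $t+\log\coth(d_H/2)$ has minimal level sets. On the part of $E_n$ over $H$ it tends to $+\infty$ at $\del H$, and its lower limit at infinity is at least $\min_I\gamma_n^+$. By the maximum principle,
\[
t\ge\min_I\gamma_n^+-\log\coth(d_H/2)
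\]
there. Hence $t(q_n)\to\infty$, which is absurd. This proves the claim.

Lemma \ref{lem:plane} now gives $\lim F(A_n)\le CR^2e^{-\delta R}$ for every large $R$. This is impossible, since the limit is positive.

\smallskip
\noindent{\it Step 2: the ends are graphs over a fixed region.} By Step 1 we may assume that $a_n$ and $\gamma_n^+$ converge. Since $t$ is harmonic, the $A_n$ lie in a fixed slab. The first part of Lemma \ref{lem:neck}, applied after reflecting $t\mapsto-t$, gives essential curves $\sigma_n^+\subset A_n^+$ of bounded length. Let $N_n$ be the compact annulus between $\sigma_n^-$ and $\sigma_n^+$.

Put $\phi=\cosh\dist(0,z)$ and $f=\log\phi+t^2/2$. By \eqref{eq:phi},
\[
\Delta f=(1+\nu_3^2-|\nabla\log\phi|^2)+(1-\nu_3^2)\ge1,\qquad |\nabla f|\le1+|t| .
\]
So every compact domain $N\subset A_n$ satisfies
\begin{equation}\label{eq:iso}
\operatorname{area}(N)\le C\operatorname{length}(\del N).
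\end{equation}
In particular $N_n$ has bounded area. By the curvature bound, every intrinsic unit ball has area bounded below. So the distance from $\sigma_n^-$ to $\sigma_n^+$ is bounded, and the curves $\sigma_n^+$ also stay in a compact set. Since $\phi$ is subharmonic, all the $N_n$ lie over a fixed disk $\{r\le r_0\}$.

Each of the two ends of $A_n\setminus N_n$ lies in $A_n^+$ or $A_n^-$. Over $\{r_0<r<1\}$ its projection is a proper local diffeomorphism, hence a covering, and it has one sheet near $r=1$. So both ends are graphs $u_n^\pm$ over this fixed region.

\smallskip
\noindent{\it Step 3: convergence.} Fix $r_0<r_1<r_2<1$. By Lemma \ref{lem:reg}, we may assume that the $u_n^\pm$ converge in $\calC^2(\{r_1\le r\le1\})$. Their boundary values converge in $\calC^{2,\alpha}$, so Schauder estimates for $u_n^\pm-u_l^\pm$ give $\calC^{2,\alpha}$ convergence up to $r=1$. The compact annuli $A_n\cap\{r\le r_2\}$ converge near their boundaries, have bounded curvature, and have bounded area by \eqref{eq:iso}. They are thus covered by a bounded number of uniform local graphs, and a subsequence converges smoothly after reparametrization, cf.\ \cite{Br}. The limit is an immersed minimal annulus with the required ends and with positive flux, so it belongs to $\fM$.
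\end{proof}

\section{The asymptotic Plateau problem}\label{sec:plateau}

It remains to apply degree theory. A proper oriented Fredholm map of index $0$ into a connected Banach manifold has an integer degree \cite{BF}. This degree is the signed count of the preimages of any regular value, and if it is nonzero the map is surjective.

\begin{proof}[Proof of Theorems \ref{th:exist} and \ref{th:degree}]
By Proposition \ref{prop:fredholm} and Theorem \ref{th:proper}, $\wPi$ is a proper oriented Fredholm map of index $0$. By Proposition \ref{prop:alex}, so is its restriction to $\fA^*\times\calT$. Proposition \ref{prop:catenoid} provides a regular value with a single preimage, which lies in $\fA^*\times\calT$. Fixing the overall orientation so that this point counts positively, we see that both maps have degree $1$. This proves Theorem \ref{th:degree}.

In particular $\wPi(A,-a)=(\gamma^-,\gamma^+,F_0,c_0)$ for some $A\in\fA^*$ and $a\in\calT$. The annulus $A$ is the one required in Theorem \ref{th:exist}.
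\end{proof}

\begin{remark}
The term $a$ cannot be omitted. By \eqref{eq:balance} with $\xi=\sin\theta$, no annulus in $\fM$ has $\gamma^-=0$ and $\gamma^+=h+\epsilon\cos\theta$ with $\epsilon\ne0$. This obstruction was obtained in \cite[\S5]{FMMR} by Alexandrov reflection.
\end{remark}

\end{document}
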